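\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\tz}{\boldsymbol{\theta_0}}
\newcommand{\mle}{\boldsymbol{\hat{\theta}_n}}

\title{A short proof of the multivariate normal approximation bound for the maximum likelihood estimator from heterogeneous data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anastasiou (2018) bounded the error in the normal approximation of a vector maximum likelihood estimator (MLE) computed from independent, heterogeneous observations. We give a self-contained proof of that bound which consists of one Gaussian integration by parts and two Taylor expansions. It quotes no normal approximation theorem and solves no Stein equation. The third-moment term comes out smaller by a factor of $2/3$, and the other terms are unchanged. The proof also avoids a lemma on conditional expectations that the original argument relies on and that fails in dimension two.
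\end{abstract}

\section{Introduction}
\label{sec:intro}

A finite-sample bound for the normal approximation of the MLE has to account for two errors. The score is only approximately normal, and the MLE is only approximately a linear function of the score. Theorem 2.1 of \citet{A18} controls both errors explicitly, for a vector parameter and for observations that are independent but may have different distributions. The purpose of this paper is to prove that theorem in a short and elementary way.

Much of the work on such bounds is based on the method of \citet{Stein}. \citet{AR} treat a scalar parameter. For a vector parameter, \citet{A18} constructs an exchangeable pair for the score and applies Theorem 2.1 of \citet{RR}, which in turn rests on the solution of the multivariate Stein equation and on bounds for its derivatives. He then passes from the score to the MLE through an intermediate random vector, with the help of a lemma on conditional expectations. \citet{AB} extend the result to group sequential sampling, again using the theorem of Reinert and R\"ollin. We know of no other route to the bound in the literature. \citet{AG} obtain Wasserstein bounds, but for identically distributed data and under a different condition on the third derivatives. Outside Stein's method, \citet{Pinelis} obtains Kolmogorov bounds of the optimal order for a scalar MLE.

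The devices used below are all known. Comparing the MLE with the score is classical, and we follow \citet{AR} and \citet{A18} in doing so separately near to and far from the true parameter. Gaussian interpolation goes back to \citet{Slepian}. \citet{R13} uses it in place of the Stein equation, and \citet{Tropp} combines it with exchangeable counterparts for independent sums. The idea of expanding $\EE[f(W')-f(W)]=0$, for $W'$ with the same law as $W$, is due to \citet{R08}, and \citet{CM} use it in several dimensions. Our Step 1 applies their expansion to the test function itself along the interpolation, rather than to the solution of a Stein equation. The contribution here is to show that these devices give the whole theorem directly, with no loss in any constant.

We use the following notation. The random vectors $\bs{X_1},\ldots,\bs{X_n}$ in $\mathbb{R}^t$ are independent, and $\bs{X_i}$ has density or mass function $f_i(\cdot|\tz)$, where $\tz$ lies in an open set $\Theta\subset\mathbb{R}^d$. We write $\bs{X}$ for the sample, $\ell(\bs\theta)=\sum_{i=1}^n\log f_i(\bs{X_i}|\bs\theta)$ for the log-likelihood and $\mle$ for the MLE. Partial derivatives are written $\partial_j,\partial_{jk},\partial_{jkv}$, and $|\bs{x}|_1=\sum_j|x_j|$. The index $i$ runs from $1$ to $n$, and $j,k,l,v$ run from $1$ to $d$. We assume the following.
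\begin{itemize}
\item[(C1)] Each score $\nabla\log f_i(\bs{X_i}|\tz)$ has mean zero and a finite covariance matrix $I_i(\tz)$, and $\bar I_n=n^{-1}\sum_iI_i(\tz)$ is invertible.
\item[(C2)] Almost surely, $\mle$ exists in $\Theta$ and $\nabla\ell(\mle)=\bs0$.
\item[(C3)] There are $\epsilon>0$ and functions $M_{kjv}$ such that, almost surely, $\ell$ is three times differentiable with $|\partial_{kjv}\ell|\le M_{kjv}(\bs X)$ on
\[
U=\{\bs\theta\in\Theta:\ \max_j|\theta_j-\theta_{0,j}|<\epsilon\}.
\]
The event $A=\{\mle\in U\}$ has positive probability, and on $A$ the segment from $\tz$ to $\mle$ lies in $\Theta$.
\end{itemize}
Remark \ref{rem:main} compares these conditions with the original ones. The class $H$ consists of the bounded, three times differentiable functions $h:\mathbb{R}^d\to\mathbb{R}$ whose partial derivatives up to order three are bounded. We put $\|h\|=\sup|h|$, and $\|h\|_p$ is the largest supremum norm of a partial derivative of order $p$.

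Section \ref{sec:bound} states the theorem and outlines the argument, and Section \ref{sec:proof} contains the complete proof. The Appendix gives two examples concerning the original paper, neither of which is needed for the proof.

\section{The bound for a vector parameter}
\label{sec:bound}

As in \citet{A18}, let
\begin{equation}
\label{notation}
\begin{aligned}
Q_j&=\hat\theta_{n,j}-\theta_{0,j}, &\qquad T_{kj}&=\partial_{kj}\ell(\tz)+n[\bar I_n]_{kj},\\
\tilde V&=\bar I_n^{-1/2}, &\qquad \bs{\xi_i}&=(\xi_{i1},\ldots,\xi_{id})^{\intercal}=n^{-1/2}\,\tilde V\,\nabla\log f_i(\bs{X_i}|\tz).
\end{aligned}
\end{equation}
The vectors $\bs{\xi_i'}$ are defined in the same way from a copy $\bs{X'}$ of $\bs X$, and $\bs Z$ is a standard normal vector in $\mathbb{R}^d$. We take $\bs X$, $\bs{X'}$ and $\bs Z$ to be independent.

\begin{theorem}
\label{thm:main}
Suppose that (C1)--(C3) hold, and let $\bs G=\sqrt n\,\bar I_n^{1/2}(\mle-\tz)$. For every $h\in H$,
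\begin{equation}
\label{main}
\bigl|\EE[h(\bs G)]-\EE[h(\bs Z)]\bigr|
\le\frac1{\sqrt n}\Bigl(\|h\|_1K_1+\|h\|_2K_2+\frac23\|h\|_3K_3\Bigr)
+\frac{2\|h\|}{\epsilon^2}\,\EE\Bigl[\sum_jQ_j^2\Bigr],
\end{equation}
where
\begin{align*}
K_1&=\sum_{k,l}|\tilde V_{lk}|\biggl\{\sum_j\sqrt{\EE[Q_j^2]\,\EE[T_{kj}^2]}
+\frac12\sum_{j,v}\sqrt{\EE[Q_j^2Q_v^2]\,\EE\bigl[M_{kjv}(\bs X)^2\,\big|\,A\bigr]}\biggr\},\\
K_2&=\frac{\sqrt n}{4}\sum_{j,k}\sqrt{\sum_i\Var[\xi_{ij}\xi_{ik}]},
\qquad\qquad
K_3=\frac{\sqrt n}{12}\sum_i\EE\bigl[|\bs{\xi_i'}-\bs{\xi_i}|_1^3\bigr].
\end{align*}
\end{theorem}

\begin{remark}
\label{rem:main}
\textbf{(1)} The quantities $K_1,K_2,K_3$ are exactly $K_1(\tz),K_2(\tz),K_3(\tz)$ of \citet[Theorem 2.1]{A18}, and $A$ is the event written there as $\{|Q_{(m)}|<\epsilon\}$. We have only merged the diagonal and off-diagonal sums in $K_2$ and expressed $K_3$ through \eqref{notation}. The original bound is \eqref{main} with $1$ in place of $2/3$, so it follows from Theorem \ref{thm:main}.

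\noindent\textbf{(2)} Conditions (C1)--(C3) hold in the setting of the original theorem. The moment conditions in (C1) are its (N4) and (N5). Condition (C2) holds because the MLE maximises a differentiable function on an open set, and the derivative bound in (C3) is assumed there explicitly. Invertibility of $\bar I_n$ and $\PP(A)>0$ are needed for the original bound to be defined. The segment condition is used tacitly there, when $\ell$ is differentiated at a point between $\tz$ and $\mle$. It is automatic if $\Theta$ is convex or $\epsilon$ is small enough, and the Appendix shows that the bound can fail without it.

\noindent\textbf{(3)} Third derivatives enter only through Taylor's formula with the Lagrange remainder, so they need not be continuous. If they are only assumed to exist as partial derivatives, their bounds make the second derivatives locally Lipschitz, and the same remainder estimates follow by mollification.
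\end{remark}

\noindent\textit{Outline of the proof.}
Let $\bs W=\sum_i\bs{\xi_i}=n^{-1/2}\tilde V\nabla\ell(\tz)$ be the standardised score. Then
\begin{align}
\bigl|\EE[h(\bs G)]-\EE[h(\bs Z)]\bigr|
&\le\bigl|\EE[h(\bs W)]-\EE[h(\bs Z)]\bigr|\label{first}\\
&\quad+\EE\bigl|h(\bs G)-h(\bs W)\bigr|.\label{second}
\end{align}
For \eqref{first}, we follow the expectation of $h$ along a path from $\bs Z$ to $\bs W$. Replacing $\bs{\xi_i}$ by $\bs{\xi_i'}$ does not change this expectation, and a Taylor expansion of that identity bounds the derivative along the path. For \eqref{second}, we write $\bs G$ and $\bs W$ as the values of a single function at $\mle$ and at $\tz$, and expand that function.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\noindent\textbf{Step 1: The term \eqref{first}.}
For $0\le s\le1$, put
\[
\bs{Y_s}=s\bs W+\sqrt{1-s^2}\,\bs Z,\qquad \varphi(s)=\EE[h(\bs{Y_s})].
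\]
The function $\varphi$ is continuous, and \eqref{first} equals $|\varphi(1)-\varphi(0)|$. For $0<s<1$ we may differentiate under the expectation, because $\nabla h$ is bounded and $\bs W,\bs Z$ are integrable. Integration by parts in $Z_j$ gives $\EE[Z_j\partial_jh(\bs{Y_s})]=\sqrt{1-s^2}\,\EE[\partial_{jj}h(\bs{Y_s})]$, and so
\begin{equation}
\label{derivative}
\varphi'(s)=\sum_j\EE[W_j\,\partial_jh(\bs{Y_s})]-s\sum_j\EE[\partial_{jj}h(\bs{Y_s})].
\end{equation}

Let $\bs{D_i}=\bs{\xi_i'}-\bs{\xi_i}$ and $S_{jk}=\sum_i\xi_{ij}\xi_{ik}$. By (C1), $\EE[S_{jk}]=[\tilde V\bar I_n\tilde V]_{jk}=\delta_{jk}$, the Kronecker delta. Since $\bs{\xi_i'}$ is centred and independent of $(\bs X,\bs Z)$,
\begin{equation}
\label{moments}
\sum_i\EE[D_{ij}\,|\,\bs X,\bs Z]=-W_j,\qquad
\sum_i\EE[D_{ij}D_{ik}\,|\,\bs X,\bs Z]=S_{jk}+\delta_{jk}.
\end{equation}
The vector $\bs{Y_s}+s\bs{D_i}$ is $\bs{Y_s}$ with $\bs{\xi_i}$ replaced by $\bs{\xi_i'}$, so it has the same law as $\bs{Y_s}$. Expanding $h$ about $\bs{Y_s}$, and using first \eqref{moments} and then \eqref{derivative}, we obtain
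\begin{align*}
0&=\sum_i\EE\bigl[h(\bs{Y_s}+s\bs{D_i})-h(\bs{Y_s})\bigr]\\
&=-s\sum_j\EE[W_j\,\partial_jh(\bs{Y_s})]+\frac{s^2}2\sum_{j,k}\EE\bigl[(S_{jk}+\delta_{jk})\,\partial_{jk}h(\bs{Y_s})\bigr]+\rho(s)\\
&=-s\varphi'(s)+\frac{s^2}2\sum_{j,k}\EE\bigl[(S_{jk}-\delta_{jk})\,\partial_{jk}h(\bs{Y_s})\bigr]+\rho(s),
\end{align*}
where the Taylor remainder satisfies $|\rho(s)|\le\frac{s^3}6\|h\|_3\sum_i\EE[|\bs{D_i}|_1^3]$. By independence, $\EE|S_{jk}-\delta_{jk}|\le(\Var[S_{jk}])^{1/2}=(\sum_i\Var[\xi_{ij}\xi_{ik}])^{1/2}$. Dividing by $s$ therefore gives
\[
|\varphi'(s)|\le\frac1{\sqrt n}\bigl(2s\|h\|_2K_2+2s^2\|h\|_3K_3\bigr),
\]
and integrating over $(0,1)$,
\begin{equation}
\label{step1}
\bigl|\EE[h(\bs W)]-\EE[h(\bs Z)]\bigr|\le\frac1{\sqrt n}\Bigl(\|h\|_2K_2+\frac23\|h\|_3K_3\Bigr).
\end{equation}

\medskip
\noindent\textbf{Step 2: The term \eqref{second}.}
Put $\bs F(\bs\theta)=\nabla\ell(\bs\theta)+n\bar I_n(\bs\theta-\tz)$. By the definition of $\bs W$ and by (C2),
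\[
\bs W=n^{-1/2}\tilde V\bs F(\tz),\qquad \bs G=n^{-1/2}\tilde V\bs F(\mle).
\]
Moreover, $\partial_jF_k(\tz)=T_{kj}$, and $|\partial_{jv}F_k|\le M_{kjv}(\bs X)$ on $U$. On the event $A$ the segment from $\tz$ to $\mle$ lies in $U$, so we can expand each $F_k$ along it. As $|h(\bs G)-h(\bs W)|\le\|h\|_1|\bs G-\bs W|_1$, we have on $A$ that
\[
|h(\bs G)-h(\bs W)|\le\frac{\|h\|_1}{\sqrt n}\sum_{k,l}|\tilde V_{lk}|
\biggl\{\sum_j|Q_jT_{kj}|+\frac12\sum_{j,v}|Q_jQ_v|\,M_{kjv}(\bs X)\mathbf 1_A\biggr\}.
\]
Off $A$, some $|Q_j|$ is at least $\epsilon$, and hence
\[
|h(\bs G)-h(\bs W)|\le2\|h\|\le\frac{2\|h\|}{\epsilon^2}\sum_jQ_j^2.
\]
The sum of the two right-hand sides is thus an almost sure upper bound. Take expectations, apply the Cauchy--Schwarz inequality to $|Q_j|\cdot|T_{kj}|$ and to $|Q_jQ_v|\cdot M_{kjv}(\bs X)\mathbf 1_A$, and use $\EE[M_{kjv}(\bs X)^2\mathbf 1_A]\le\EE[M_{kjv}(\bs X)^2\,|\,A]$. This gives
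\begin{equation}
\label{step2}
\EE\bigl|h(\bs G)-h(\bs W)\bigr|\le\frac{\|h\|_1}{\sqrt n}K_1+\frac{2\|h\|}{\epsilon^2}\,\EE\Bigl[\sum_jQ_j^2\Bigr].
\end{equation}
Adding \eqref{step1} and \eqref{step2} proves \eqref{main}.\hfill$\blacksquare$

\section*{Appendix: Two examples}

\noindent\textbf{The lemma on conditional expectations.}
Lemma 4.1 of \citet{A18} asserts that $\EE[f(\bs M)\,|\,\max_jM_j<\epsilon]\le\EE[f(\bs M)]$ whenever $\bs M$ has positive coordinates and $f$ is continuous, non-negative and increasing on the positive orthant. It is used there to bound $\EE[Q_j^2Q_v^2\,|\,A]$ by $\EE[Q_j^2Q_v^2]$. Take $d=2$, $\epsilon=1$ and $f(\bs m)=m_1^2m_2^2$, and let $\bs M$ equal $(\frac12,\frac12)$ or $(1,\frac18)$ with probability $\frac12$ each. The conditional expectation is $8/128$ and the unconditional one is $5/128$, so the lemma fails. Step 2 needs no such comparison, because the indicator of $A$ stays with $M_{kjv}(\bs X)$.

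\medskip
\noindent\textbf{The segment condition in (C3).}
Let $\Theta=\mathbb{R}\setminus[0,1]$, and let the $X_i$ be independent ${\rm N}(\mu(\theta),1)$ variables, where $\mu(\theta)=\theta$ for $\theta<0$ and $\mu(\theta)=\theta-1$ for $\theta>1$. Almost surely the MLE is unique and equals $\bar X+\mathbf 1_{\{\bar X>0\}}$, and it is consistent. Since $\ell''=-n$ on $\Theta$, we may take $M_{111}=0$ for every $\epsilon$. Then $K_1=0$, while $K_2$ and $K_3$ are absolute constants.

Choose $\theta_0=-1/n$, $\epsilon=1/|\theta_0|=n$ and $h(x)=e^{-x^2}$. As $\EE[Q_1^2]\le4$, the right-hand side of \eqref{main} tends to zero, with or without the factor $2/3$. However, $G=W+\sqrt n\,\mathbf 1_{\{W>n^{-1/2}\}}$ with $W$ standard normal, so the left-hand side tends to $\frac12\EE[h(Z)]>0$. The segment condition therefore cannot be dropped, either from Theorem \ref{thm:main} or from the reading of the original theorem.

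\end{document}
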